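\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\GW}[1]{\mathrm{GW}_{#1}}
\newcommand{\Ran}{\RR_{\mathrm{an}}}
\newcommand{\Rae}{\RR_{\mathrm{an},\exp}}
\newcommand{\inh}{\mathrm{inh}}
\newcommand{\spo}{\mathrm{sp}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Uu}{\mathcal{U}}
\DeclareMathOperator{\lfp}{lfp}
\DeclareMathOperator{\gfp}{gfp}

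\title[Monadic logic on Galton--Watson trees]{Monadic second-order logic on Galton--Watson trees is almost surely weak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Monadic second-order logic describes properties of a tree by quantifying over sets of
  vertices. Its weak version quantifies only over finite sets and is much less expressive
  on infinite trees. We prove that the difference vanishes on Galton--Watson trees: for
  every child distribution, every monadic second-order sentence is almost surely equivalent
  to a weak one. Each such event is obtained by taking the smallest or largest solution of
  a monotone recursion finitely many times. For trees of bounded degree, one weak sentence
  serves for all child distributions, and it can be computed. We deduce that the
  probability of a monadic second-order event has finitely many phase transitions, with
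  rational critical exponents, along any compact analytic one-parameter family of child
  distributions. It also has finitely many along the entire Poisson family.
\end{abstract}

\maketitle

\section{Introduction}

A Galton--Watson tree is infinite when at least one child of its root starts an infinite
tree. It contains an infinite binary tree at its root when at least two children start such
a tree. In both cases the event is the largest solution of a monotone recursion, and its
phase transition can be read off from a fixed-point equation. Johnson \cite{Joh} determined
when recursions of this kind have a continuous phase transition, and in many cases he
described the event undergoing it. He raised the questions of how the probability can behave
near the critical point, and of what happens for recursions that are not monotone or have
more than two states.

These questions belong to a program, begun by Podder and Spencer \cite{PS1,PS2} and continued
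in \cite{HLPS,JPS}, of understanding all the events on a Galton--Watson tree that can be
stated in a given logic. First-order events have no phase transitions. The natural home of
the two examples above is \emph{monadic second-order logic} (MSO), which allows quantification
over sets of vertices. Every MSO event is governed by a recursion with finitely many states.
But the recursion may have many solutions, and it does not tell us which one is the event.

The two examples are special in that their failure has a finite witness. They can therefore
be stated in \emph{weak} MSO, where set quantifiers range over finite sets only. Compare the
event that some ray contains infinitely many vertices with exactly three children. It is an
MSO event, but it is not Borel, so no weak sentence defines it. Still, if three children
occur with positive probability, it agrees almost surely with survival. A general MSO event
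is much more complicated. It says that one player wins an infinite game on the tree, and its
description needs least and greatest solutions that depend on one another, nested to a depth
that cannot be bounded \cite{Arn}.

We show that the simplification in this example always takes place. Up to a null set, every
MSO event is a weak MSO event, whatever the child distribution. We now set up the notation
needed to say this precisely.

\subsection{General notation}

Let $G$ be a countable set of \emph{gates}, each with an arity
$\ell(g)\in\NN=\{0,1,\ldots\}$. A \emph{tree} is a rooted ordered tree in which each vertex
$v$ carries a gate $g_v$ and has $\ell(g_v)$ children. Vertices are named by words in the
usual way, and the root is $o$. A \emph{child distribution} is a probability measure $\chi$
on $G$, and $\GW{\chi}$ is the law of the tree $T$ with independent $\chi$-distributed gates.
We write $T(v)$ for the subtree formed by $v$ and its descendants.

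Our theorems concern \emph{labelled trees}, where $G=\Gamma\times\NN$ for a finite alphabet
$\Gamma$, and a gate records a label and a number of children. Ordinary Galton--Watson trees
have $|\Gamma|=1$. The uniform distribution on $\Gamma\times\{2\}$ gives the coin-flipping
measure of automata theory. Our language has symbols for equality, the root, the parent
relation, and the labels. For trees with at most $\Delta$ children per vertex, the
\emph{ordered language} also has the predicates ``$v$ is an $i$th child'' for $i\leq\Delta$.

Increasing means weakly increasing. An up-set of a poset is an upward closed subset. For
probability measures on a finite poset, $\nu\preceq\nu'$ means that $\nu(U)\leq\nu'(U)$ for
all up-sets $U$.

\subsection{Recursive properties and towers}

We follow the terminology of \cite{JPS}. An \emph{automaton} $B$ on a finite set $\Sigma$ of
colours consists of a map $B_g\colon\Sigma^{\ell(g)}\to\Sigma$ for each gate. It is
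\emph{monotone} if $\Sigma$ is a poset and these maps are increasing. A colouring of a tree
is \emph{compatible} with $B$ if the colour of each $v$ is $B_{g_v}$ applied to the colours
of its children. An \emph{interpretation} of $(\chi,B)$ is a measurable map $\sigma$ from
trees to $\Sigma$ such that the colouring $v\mapsto\sigma(T(v))$ is almost surely compatible.
We denote this colouring by $\sigma$ too. The law of $\sigma(T)$ is a fixed point of the map
\begin{align}\label{eq:Psi}
  \Psi(\nu)(a)=\sum_{g}\chi(g)\sum_{B_g(a_1,\ldots,a_{\ell(g)})=a}\nu(a_1)\cdots\nu(a_{\ell(g)}).
\end{align}
A fixed point arising in this way is \emph{interpretable}.

Next we formalize a monotone recursion that may consult an existing colouring. Let $\Sigma$
and $Q$ be finite. A \emph{rule} $F$ with input set $\Sigma$ and index set $Q$ consists of maps
\[
  F_g\colon\Sigma\times(\Sigma\times 2^Q)^{\ell(g)}\to 2^Q
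\]
that are increasing in the arguments from $2^Q$. It is \emph{positive} if $\Sigma$ is a poset
and the maps are increasing in all arguments. A \emph{position} is a pair $(v,q)$ of a vertex
and an index, and we identify a set $Y$ of positions with the colouring
$Y(v)=\{q\colon(v,q)\in Y\}$. Given a tree with a colouring $x$ by $\Sigma$, the rule defines
an increasing operator on sets of positions,
\[
  \Phi(Y)(v)=F_{g_v}\bigl(x(v);\,(x(w),Y(w))_{w\text{ child of }v}\bigr).
\]
Since degrees are finite, its least fixed point is $\lfp\Phi=\bigcup_n\Phi^n(\varnothing)$,
and its greatest fixed point $\gfp\Phi$ is obtained dually.

\begin{define}
  A \emph{step} replaces the colouring $x$ by $(x,\lfp\Phi)$ or by $(x,\gfp\Phi)$, for some
  rule. A \emph{tower} is a finite sequence of steps, each applied to the result of the last,
  followed by an output map applied to the colour of each vertex. A tower is \emph{positive}
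  if its rules are positive and its output map is increasing.
\end{define}

Given $B$ and $F$, let $B\ltimes F$ be the automaton on $\Sigma\times 2^Q$ that computes the
first coordinate by $B$ and then the second by $F$. A colouring $(x,Y)$ is compatible with it
exactly when $x$ is compatible with $B$ and $Y=\Phi(Y)$. Thus a step turns an interpretation
of $B$ into one of $B\ltimes F$. If $B$ is monotone and $F$ is positive, then $B\ltimes F$ is
monotone for the product order.

A rule or automaton on labelled trees is \emph{counting} if, for some $k\geq1$, it depends on
the gate and the children only through the label and the number of children of each colour,
truncated at $k$. Survival and containing an infinite binary tree at the root are each given
by one step with a counting rule and trivial input.

\subsection{Results}

Our main theorem has no hypothesis on the child distribution.

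\begin{thm}\label{thm:main}
  For every child distribution $\chi$ on labelled trees and every MSO sentence $\varphi$,
  there is a weak MSO sentence $\psi$ such that
  \[
    T\models\varphi\iff T\models\psi\qquad\text{for $\GW{\chi}$-almost every $T$.}
  \]
  In fact, the truth value of $\varphi$ is almost surely the output at the root of a fixed
  tower of counting rules with trivial input.
\end{thm}

To study phase transitions we need $\psi$ not to change as $\chi$ varies.

\begin{define}
  Let $\Lambda\subseteq\RR^m$ be compact and semialgebraic. Child distributions
  $(\chi_\lambda)_{\lambda\in\Lambda}$ form an \emph{analytic family} if the functions
  $\lambda\mapsto\chi_\lambda(g)$ extend holomorphically to a common complex neighbourhood of
  $\Lambda$ on which $\sum_g|\chi_\lambda(g)|r^{\ell(g)}$ converges uniformly for some $r>1$.
\end{define}

Examples are $\Poi(\lambda)$ for $\lambda$ in a compact interval, the family of all
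distributions on a finite set of gates, and any single distribution whose arity has an
exponential moment.

\begin{thm}\label{thm:uniform}
  Let $\varphi$ be an MSO sentence.
  \begin{enumerate}[(a)]
    \item For every analytic family on labelled trees, there is one weak sentence that is
      $\GW{\chi_\lambda}$-almost surely equivalent to $\varphi$ for every $\lambda\in\Lambda$.
    \item From $\varphi$ and $\Delta$ one can compute a weak sentence that is
      $\GW{\chi}$-almost surely equivalent to $\varphi$ for every $\chi$ supported on
      $\Gamma\times\{0,\ldots,\Delta\}$. This also holds in the ordered language.
  \end{enumerate}
\end{thm}

In particular, every regular language of infinite binary trees agrees with a weakly definable
language outside a null set of the coin-flipping measure.

\begin{thm}\label{thm:transitions}
  Let $\varphi$ be an MSO sentence, and let $P(\lambda)$ be its probability under
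  $\GW{\chi_\lambda}$.
  \begin{enumerate}[(a)]
    \item For an analytic family indexed by a compact interval, $P$ is real analytic outside
      a finite set. On each side of every point $\lambda_0$, and for small $t>0$, the value
      $P(\lambda_0\pm t)$ is given by a convergent power series in $t^{1/k}$ for some
      integer $k\geq1$.
    \item If $\chi_\lambda=\Poi(\lambda)$, then $P$ is real analytic on $(0,\infty)$ outside
      a finite set.
  \end{enumerate}
\end{thm}

\begin{remark}
  By part~(a), a probability that emerges continuously from $0$ is asymptotic to $ct^\beta$
  with $\beta$ rational. Every positive rational $\beta=p/q$ occurs. Indeed,
  \cite[Section~3]{Joh} constructs a two-state threshold automaton and a finitely supported
  $\chi$ with $\chi(0)>0$ such that $\Psi(x)<x$ on $(0,1]$ and $x-\Psi(x)\sim cx^{q+1}$ near
  $0$, and such that a vertex with two children has threshold~$1$. Moving mass $t^p$ from $0$
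  to $2$ adds $t^p(2x-x^2)$ to $\Psi(x)$. The largest fixed point is then of order $t^{p/q}$.
\end{remark}

The following example shows the main obstacle to proving these theorems.

\begin{example}\label{ex:andor}
  Label each vertex of the binary tree AND or OR by a fair coin, and let $B$ apply these
  operations to $\{0,1\}$. Then $\Psi(x)=\frac12x^2+\frac12(2x-x^2)=x$. In a coupling of two
  copies of the fixed point $x$, the product automaton changes the mass $\delta$ of $(0,1)$
  to $\delta-\delta^2$. By Lemma~\ref{lem:basic}(c) below, every $x\in[0,1]$ is
  interpretable. So interpretations can form a continuum, and an increasing sequence of them
  need not stabilize.
\end{example}

\subsection{Related work}

Podder and Spencer gave the almost sure theory of first-order logic on Poisson trees
\cite{PS1} and proved that its recursions have unique fixed points \cite{PS2}. Holroyd, Levy,
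Podder, and Spencer \cite{HLPS} studied expressibility up to null sets, and showed that
finiteness is not an existential MSO property even after a null set of infinite trees is
discarded. Johnson, Podder, and Skerman \cite{JPS} characterized the interpretable fixed
points of two-state automata. Interpretability is the endogeny of Aldous and Bandyopadhyay
\cite{AB}. Continua of fixed points as in Example~\ref{ex:andor} appear in
\cite{MS,Joh}.

Rabin connected MSO on infinite trees with automata \cite{Rab69} and showed that weak MSO is
strictly less expressive \cite{Rab70}. Measurability of MSO events on the binary tree was
proved in \cite{GMMS}. The problem of computing their probabilities was posed by Michalewski
and Mio \cite{MM}. It was solved for weak MSO by Niwi\'nski, Przyby{\l}ko, and Skrzypczak
\cite{NPrS} and for full MSO by Niwi\'nski, Parys, and Skrzypczak \cite{NPaS}. These two
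papers are the closest to ours. We borrow their idea of describing extremal solutions by
formulas over the reals about stochastically ordered laws. For bounded degrees,
Theorem~\ref{thm:transitions}(a) could also be derived by their method. The paper \cite{NPaS}
evaluates the nested fixed points, whereas we remove the nesting. Our
Theorem~\ref{thm:uniform}(b) reduces its computability theorem to that of \cite{NPrS}, though
without complexity bounds. To our knowledge Theorem~\ref{thm:main} is new even for the
coin-flipping measure.

\subsection{Sketches of proofs}

An MSO sentence says that a player wins a parity game on the tree. The algorithm of McNaughton
\cite{McN} and Zielonka \cite{Zie} finds the winning positions in rounds, each of which solves
a game with fewer priorities. On a general tree it needs transfinitely many rounds. We show
that on a Galton--Watson tree a fixed finite number suffices.

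By induction, a round is a tower $R$ acting on the interpretations of a monotone automaton.
Suppose its orbits are arbitrarily long. In Section~\ref{sec:chains} we use subanalytic
geometry to extract a continuously increasing family $\sigma_t$ of interpretations that a
power of $R$ moves through many disjoint ranges. As $t$ grows, colours change at random times,
and each change takes place along a single ray. In Section~\ref{sec:jumps} we prove that a
tower creates no new times of change. Hence all the images of $\sigma_t$ change at one vertex
at the same moment, which needs more colours than there are. This last count resembles the
width argument of Kupferman and Vardi for automata on words \cite{KV}.

This argument needs an exponential moment. In Section~\ref{sec:main} we remove that assumption
by showing that, after a harmless change to the game and finitely many rounds, a vertex of
degree $\ell$ is still undecided only with probability exponentially small in $\ell$.

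\section{Definability properties of the fixed-point equation}\label{sec:definable}

Let $\nu$ be a fixed point of $\Psi$. Its \emph{random state tree} \cite{JPS} is a pair
$(T,\omega)$ in which $T\sim\GW{\chi}$, the colouring $\omega$ is compatible, and for every
$n$ the colours at depth $n$ are independent with law $\nu$ given the gates at smaller depths.
It exists by Kolmogorov's theorem, and these properties determine its law. Given the gate at
the root, the coloured subtrees at the children are independent copies of $(T,\omega)$.

Parts (a) and (c) of the next lemma are known from \cite{JPS} and \cite{AB}. We include the
short proofs.

\begin{lemma}\label{lem:basic}
  Let $\sigma$ and $\sigma'$ be interpretations of $(\chi,B)$ and $(\chi,B')$, with laws $\nu$
  and $\nu'$.
  \begin{enumerate}[(a)]
    \item If $B=B'$ and $\nu=\nu'$, then $\sigma=\sigma'$ almost surely.
    \item The law of $(\sigma,\sigma')$ is the only fixed point of the product automaton
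      $B\times B'$ with marginals $\nu$ and $\nu'$.
    \item A fixed point $\mu$ of $B$ is interpretable if and only if every fixed point of
      $B\times B$ with both marginals $\mu$ is supported on the diagonal.
    \item If $B=B'$ is monotone and $\nu\preceq\nu'$, then $\sigma\leq\sigma'$ almost surely.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The pair $(T,\sigma)$ is a random state tree for $\nu$. By uniqueness in law, every random
  state tree $(T,\omega)$ for $\nu$ satisfies $\omega=\sigma$ almost surely. This gives (a).
  For (b), apply the same observation to both coordinates of the random state tree of a fixed
  point of $B\times B'$.

  One direction of (c) follows from (b). For the other, take the random state tree of $\mu$
  and two conditionally independent copies of its colouring given $T$. Their joint law at the
  root is a fixed point of $B\times B$. If it is diagonal, then $\omega(o)$ is almost surely a
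  function of $T$, and this function is an interpretation.

  For (d), the couplings of $\nu$ and $\nu'$ supported on $\{(a,b)\colon a\leq b\}$ form a
  compact convex set, nonempty by Strassen's theorem. The map \eqref{eq:Psi} for $B\times B$
  preserves this set, so it has a fixed point there by Brouwer's theorem. Now apply (b).
\end{proof}

Let $\Ran$ be the ordered field of reals expanded by the restrictions of analytic functions to
compact boxes, and let $\Rae$ be its expansion by the exponential function. Both are
o-minimal \cite{vdD86,DM}. We use the following consequences \cite{vdD98,DM}. A definable
function of one variable has one-sided limits in $[-\infty,\infty]$ and is analytic outside a
finite set. After removing finitely many points, it is continuous and either constant or
strictly monotone on each remaining interval, and in a definable family the number of points
removed is bounded. Finally, one can choose definably a point from each nonempty member of a
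definable family of sets.

\begin{lemma}\label{lem:definable}
  For an analytic family and fixed automata, the following are definable in $\Ran$:
  \begin{enumerate}[(a)]
    \item the set of $(\lambda,\nu)$ such that $\nu$ is an interpretable fixed point of
      $(\chi_\lambda,B)$;
    \item the joint law of two interpretations, as a function of $\lambda$ and their laws;
    \item the law of the result of a given step or tower applied to an interpretation, as a
      function of $\lambda$ and the law of the interpretation.
  \end{enumerate}
  For the family of all distributions on a finite set of gates, they are defined by computable
  formulas in the language of ordered fields. For the Poisson family on $(0,\infty)$ and
  counting automata and rules, they are definable in $\Rae$.
\end{lemma}
\begin{proof}
  For an analytic family, the series \eqref{eq:Psi} converges uniformly for complex $\lambda$
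  near $\Lambda$ and complex $\nu$ with $\|\nu\|_1<r$. Hence $\Psi$, as a function of
  $\lambda\in\Lambda$ and a probability vector $\nu$, is definable in $\Ran$. For a finite set
  of gates it is a polynomial with integer coefficients. For the Poisson family and a counting
  automaton it is a polynomial in the quantities $\lambda\nu(a)$ and $e^{-\lambda\nu(a)}$, by
  Poisson thinning. Products and the operation $\ltimes$ preserve the counting property.

  Now (a) and (b) follow from parts (c) and (b) of Lemma~\ref{lem:basic}. Let $\sigma$ have
  law $\nu$. By Lemma~\ref{lem:basic}(a), every interpretation of $B\ltimes F$ with first
  marginal $\nu$ has the form $(\sigma,Y)$ with $Y=\Phi(Y)$. So the law of $(\sigma,\lfp\Phi)$
  is the $\preceq$-least interpretable fixed point of $B\ltimes F$ with first marginal $\nu$,
  where we may order $\Sigma$ by equality. The law of $(\sigma,\gfp\Phi)$ is the greatest one.
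  This proves (c) for a step, and the case of a tower follows by composition.
\end{proof}

\section{Jumps}\label{sec:jumps}

In this section $\chi$ is fixed and its arity has an exponential moment. Let $B$ be a monotone
automaton on $\Sigma$. An \emph{increasing path} is a family $(\sigma_t)_{t\in I}$ of
interpretations of $(\chi,B)$, indexed by a bounded open interval, whose laws are continuous,
$\preceq$-increasing, and definable in $\Rae$ as a function of $t$.

By Lemma~\ref{lem:basic}(d), almost surely the colourings $\sigma_t$ for rational $t$ are
compatible and increasing in $t$. Taking limits along the rationals defines compatible
colourings $\sigma_{t-}\leq\sigma_{t+}$ for all $t\in I$. We say that $v$ \emph{jumps at time
$t$}, with \emph{type} $(a,b)$, if $a=\sigma_{t-}(v)$ differs from $b=\sigma_{t+}(v)$. Each
vertex jumps fewer than $|\Sigma|$ times. Let $\Jj(\sigma)$ be the random set of times at
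which some vertex jumps.

\begin{lemma}\label{lem:ray}
  Almost surely the following hold for all $t$. If a vertex jumps at time $t$, then so does
  one of its children. If two distinct vertices jump at time $t$, then one is an ancestor of
  the other.
\end{lemma}
\begin{proof}
  The first statement holds because $\sigma_{t-}$ and $\sigma_{t+}$ are compatible. Let
  $H\colon\Sigma\to\NN$ be strictly increasing. For $s<s'$,
  \begin{align}\label{eq:height}
    \P[\sigma_s(o)\neq\sigma_{s'}(o)]\leq\E H(\sigma_{s'}(o))-\E H(\sigma_s(o)).
  \end{align}
  As the laws are continuous, a fixed time is almost surely not a jump time of the root. The
  jump times of $v$ form a finite set determined by $T(v)$, and disjoint subtrees are
  independent. So two incomparable vertices almost surely have no common jump time.
\end{proof}

The next proposition is the heart of the paper.

\begin{prop}\label{prop:jumps}
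  Let $(\sigma_t)_{t\in I}$ be an increasing path, and let $\rho_t$ be obtained from
  $\sigma_t$ by a fixed step with a positive rule $F$. After $I$ is replaced by a suitable
  subinterval, $(\rho_t)$ is an increasing path for $B\ltimes F$, and
  $\Jj(\rho)\subseteq\Jj(\sigma)$ almost surely.
\end{prop}
\begin{proof}
  Reversing time, reversing the order on $\Sigma$, and complementing sets of positions
  exchanges the two kinds of step. So we may assume that the step takes least fixed points.
  Write $B'=B\ltimes F$, let $\Psi'$ be its map \eqref{eq:Psi}, and let $\nu_t$ and $\mu_t$ be
  the laws of $\sigma_t$ and $\rho_t$. The laws $\mu_t$ are increasing because $F$ is
  positive, and they are definable by Lemma~\ref{lem:definable}. Shrink $I$ so that $\mu_t$ is
  continuously differentiable and has constant support $S$. Then $(\rho_t)$ is an increasing
  path. From now on, jumps are jumps of $\rho$ unless we say otherwise.

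  Call a jump of $v$ at time $t$ \emph{inherited} if $\sigma$ jumps at time $t$ at some vertex
  of $T(v)$, and \emph{spontaneous} otherwise. Since every $T(v)$ has law $\GW{\chi}$, it
  suffices to show that almost surely the root has no spontaneous jump.

  \smallskip\noindent\emph{Step 1: intensities.}
  For $a<b$ in $S$, set
  \[
    \pi_t(a,b)=\lim_{h\searrow0}h^{-1}\,\P[\rho_t(o)=a,\ \rho_{t+h}(o)=b].
  \]
  By Lemma~\ref{lem:definable}(b) the limit exists and is definable, and by \eqref{eq:height}
  it is finite. Shrinking $I$ again, we find $c>0$ such that throughout $I$ we have
  $\mu_t(a)\geq c$ for $a\in S$, and each function $\pi_t(a,b)$ either vanishes identically or
  takes values in $[c,1/c]$.

  The jumps of the root of type $(a,b)$ have intensity measure $\pi_t(a,b)\,dt$. To see this,
  let $f$ be continuous with compact support in $I$. As $h\searrow0$, the quantity
  \[
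    h^{-1}\int f(t)\,\1\{\rho_{t+}(o)=a,\ \rho_{(t+h)+}(o)=b\}\,dt
  \]
  converges to the sum of $f$ over the times of these jumps, and it is bounded by
  $|S|\sup|f|$. Its expectation converges to $\int f(t)\pi_t(a,b)\,dt$, by dominated
  convergence and \eqref{eq:height}. We may therefore write $\pi=\pi^\inh+\pi^\spo$, where the
  two terms are the densities of the inherited and the spontaneous jumps.

  \smallskip\noindent\emph{Step 2: following a jump to depth $n$.}
  Since $\mu_t$ is a fixed point, $B'_g$ maps $S^{\ell(g)}$ into $S$ whenever $\chi(g)>0$. By
  a \emph{context} we mean a finite, possibly empty, composition of maps $S\to S$ of the form
  \[
    a\mapsto B'_g(a_1,\ldots,a_{i-1},a,a_{i+1},\ldots,a_{\ell(g)}),
    \qquad\chi(g)>0,\quad a_j\in S.
  \]
  For $u\in T$, let $\kappa_{u,t}(a)$ be the colour that $B'$ computes at the root when $u$
  has colour $a$, and each sibling of $u$ or of an ancestor of $u$ is coloured by $\rho_{t+}$.
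  Then $\kappa_{u,t}$ is a context, and it does not depend on $T(u)$.

  Fix $n$. By Lemma~\ref{lem:ray}, the root jumps at time $t$ if and only if some vertex $u$
  at depth $n$ jumps at time $t$ with a type $(a,b)$ satisfying
  $\kappa_{u,t}(a)\neq\kappa_{u,t}(b)$. This vertex is unique, and the jump of the root has
  type $(\kappa_{u,t}(a),\kappa_{u,t}(b))$. Moreover, the jump of the root is inherited if and
  only if that of $u$ is. Indeed, if $\sigma$ jumps somewhere at time $t$, then it does so
  along an infinite descending path. All vertices of this path are comparable with $u$, so the
  path meets $T(u)$.

  \smallskip\noindent\emph{Step 3: a quotient that erases the inherited jumps.}
  Let $\Ff$ be the set of pairs $(\kappa(a),\kappa(b))$ with distinct entries, where $\kappa$
  is a context, $\pi(a,b)>0$, and $a$ and $b$ have different $\Sigma$-coordinates. Applying
  Step~2 at a vertex where $\sigma$ jumps shows that almost surely every inherited jump of the
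  root has its type in $\Ff$. Conversely, there is $c'>0$ such that
  \begin{align}\label{eq:lower}
    \pi_t^\inh(a',b')\geq c'\qquad\text{for all $(a',b')\in\Ff$ and almost every $t\in I$.}
  \end{align}
  For this, fix one representation $(a',b')=(\kappa(a),\kappa(b))$ of each of the finitely
  many pairs. The context $\kappa$ prescribes finitely many gates and side colours along a
  path, and each has probability bounded below uniformly in $t$. So for some word $u$ the
  probability that $u\in T$ and $\kappa_{u,t}=\kappa$ is bounded below. Independently, $u$ has
  jumps of type $(a,b)$ with density at least $c$, and all of them are inherited. Step~2 now
  gives \eqref{eq:lower}.

  Let $\sim$ be the equivalence relation on $S$ generated by $\Ff$. Contexts send pairs in
  $\Ff$ to pairs in $\Ff$ or to the diagonal, so they preserve $\sim$. Changing one argument
  at a time, we see that $B'$ induces an automaton on $S/{\sim}$ (defined arbitrarily for
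  gates of probability zero). The image of each $\rho_t$ is an interpretation of it.

  \smallskip\noindent\emph{Step 4: the quotient erases all jumps.}
  Here we use that the fixed point is the least one. For $s<t$ in $I$, set
  \begin{align}
    \widetilde\mu&=\mu_t-\sum_{a<b}\Bigl(\int_s^t\pi_r^\spo(a,b)\,dr\Bigr)(\delta_b-\delta_a)
      \label{eq:first}\\
    &=\mu_s+\sum_{a<b}\Bigl(\int_s^t\pi_r^\inh(a,b)\,dr\Bigr)(\delta_b-\delta_a).
      \label{eq:second}
  \end{align}
  The two expressions agree because $\mu_t-\mu_s$ is the expected sum of $\delta_b-\delta_a$
  over the jumps of the root between $s$ and $t$. If $t-s<c^2/|S|^2$, then $\widetilde\mu$ is
  a probability measure on $S$.

  A spontaneous jump raises the colour and preserves its $\Sigma$-coordinate. By
  \eqref{eq:first}, the first marginal of $\widetilde\mu$ is therefore $\nu_t$, and
  \[
    \nu_t\otimes\delta_\varnothing\preceq\widetilde\mu\preceq\mu_t.
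  \]
  The map $\Psi'$ preserves $\preceq$ and fixes $\mu_t$. Its $n$th iterate sends
  $\nu_t\otimes\delta_\varnothing$ to the law of $(\sigma_t,\Phi^n(\varnothing))$ at the root,
  where $\Phi$ has input $\sigma_t$, and this law tends to $\mu_t$. Hence
  $(\Psi')^n(\widetilde\mu)\to\mu_t$.

  On the other hand, \eqref{eq:second} and Step~3 show that $\widetilde\mu$ and $\mu_s$ have
  the same image on $S/{\sim}$. This image is a fixed point of the quotient automaton, so it
  is also the image of $(\Psi')^n(\widetilde\mu)$ for every $n$. Thus $\mu_s$ and $\mu_t$ have
  the same image. By Lemma~\ref{lem:basic}(a) applied to the quotient,
  $\rho_s(o)\sim\rho_t(o)$ almost surely. We conclude that
  \begin{align}\label{eq:equiv}
    \pi(a,b)>0\implies a\sim b.
  \end{align}

  \smallskip\noindent\emph{Step 5: absolute continuity.}
  For $*\in\{\inh,\spo\}$ and a measurable set $D$ of pairs (tree, time), let $M^*(D)$ be the
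  expected number of jumps of the root of kind $*$ at times $t$ with $(T,t)\in D$. These are
  finite measures, and they are carried by disjoint sets.

  Suppose that $D$ depends on the tree only through the gates at depths less than $n$. For $u$
  at depth $n$, the subtree $T(u)$ is independent of these gates and of the maps
  $\kappa_{u,t}$. So Step~2 gives
  \[
    M^*(D)=\sum_{|u|=n}\int_I\E\biggl[\1\{u\in T,\ (T,t)\in D\}
      \sum_{a<b}\1\{\kappa_{u,t}(a)\neq\kappa_{u,t}(b)\}\,\pi^*_t(a,b)\biggr]dt.
  \]
  The inner sum for $*=\spo$ is at most $|S|^2/c$. If it is nonzero, then by \eqref{eq:equiv}
  the map $\kappa_{u,t}$ separates two equivalent colours. It then separates some pair in
  $\Ff$, and by \eqref{eq:lower} the inner sum for $*=\inh$ is at least $c'$. Therefore
  \[
    M^\spo(D)\leq\frac{|S|^2}{cc'}\,M^\inh(D).
  \]
  The constant does not depend on $n$. The sets $D$ considered, over all $n$, form an algebra
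  that generates the product $\sigma$-field. By the monotone class theorem the inequality
  holds for all measurable $D$. As the two measures are mutually singular, $M^\spo=0$.
\end{proof}

\section{Long chains}\label{sec:chains}

The aim of this section is to show that iterating a tower stops after a bounded number of
repetitions.

\begin{prop}\label{prop:stabilize}
  Let $(\chi_\lambda)$ be an analytic family, $B$ a monotone automaton on $\Sigma$, and $R$ a
  positive tower with input and output in $\Sigma$. Suppose that for every $\lambda$ and every
  interpretation $\sigma$ of $(\chi_\lambda,B)$, the output $R\sigma$ is an interpretation of
  $(\chi_\lambda,B)$ and $R\sigma\geq\sigma$ almost surely. Then there is $N$ such that
  $R^{N+1}\sigma=R^N\sigma$ almost surely, for all such $\lambda$ and $\sigma$.
\end{prop}

To apply Proposition~\ref{prop:jumps} we must turn long orbits into increasing curves. We use
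the preparation theorem for $\Ran$ (see \cite{LR}, and \cite{DS} for several functions at
once). Combined with cell decomposition, it reads as follows. Given definable functions
$f_1,\ldots,f_p\colon\RR^n\times\RR\to[0,\infty)$, we can partition $\RR^{n+1}$ into finitely
many \emph{graphs} $\{(z,\theta(z))\colon z\in D\}$ and \emph{bands}
\[
  \{(z,w)\colon z\in D,\ \alpha(z)<\varepsilon\,(w-\theta(z))<\beta(z)\}
\]
so that on each band, $f_i(z,w)$ is within a factor $2$ of $A_i(z)|w-\theta(z)|^{r_i}$. Here
all the data are definable, $\varepsilon=\pm1$, $r_i\in\mathbb{Q}$, $A_i\geq0$,
$0\leq\alpha<\beta$, and $\beta$ is either real-valued or identically $\infty$.

\begin{lemma}\label{lem:interpolate}
  Let $f_1,\ldots,f_p\colon\RR^m\times\RR^n\to[0,\infty)$ be definable in $\Ran$. There are
  $K>1$ and a finite partition of $\RR^m\times\RR^n$ with the following property. If $(z,x)$
  and $(z,x')$ lie in the same class and $0<t<1$, then some $y\in\RR^n$ satisfies, for all $i$,
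  \begin{align}\label{eq:interpolate}
    K^{-1}f_i(z,x)^{1-t}f_i(z,x')^t\leq f_i(z,y)\leq Kf_i(z,x)^{1-t}f_i(z,x')^t.
  \end{align}
\end{lemma}
\begin{proof}
  We use induction on $n$, the case $n=0$ being trivial. Write $x=(\bar x,w)$ and
  $x'=(\bar x',w')$, and prepare the functions with respect to the last variable. It suffices
  to partition each graph and each band. For a graph, apply the inductive hypothesis to $\1_D$
  and the functions $f_i(z,\bar x,\theta(z,\bar x))$, extended by zero outside $D$. Including
  $\1_D$ ensures that the resulting point $\bar y$ has $(z,\bar y)\in D$, and we take
  $y=(\bar y,\theta(z,\bar y))$.

  For a band, apply the inductive hypothesis to $\1_D$, $\alpha$, the $A_i$, and $\beta$ if it
  is finite. This gives a constant $K_0>1$ and a point $\bar y$ with $(z,\bar y)\in D$. Put
  \[
    \xi=|w-\theta(z,\bar x)|^{1-t}\,|w'-\theta(z,\bar x')|^t>0.
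  \]
  Then $\alpha(z,\bar y)<K_0\xi$ and $\beta(z,\bar y)>\xi/K_0$. So the intervals
  $(\alpha(z,\bar y),\beta(z,\bar y))$ and $(\xi/K_0,K_0\xi)$ have a common point $\eta$. Take
  $y=(\bar y,\theta(z,\bar y)+\varepsilon\eta)$. Then $(z,y)$ lies in the band, and
  \eqref{eq:interpolate} holds with $K=4K_0^{1+\max|r_i|}$.
\end{proof}

\begin{lemma}\label{lem:curve}
  Let $(X_z)_{z\in\RR^m}$ be a family of subsets of $\RR^n$ definable in $\Ran$. There is $L$
  with the following property. If $X_z$ contains a sequence of $L$ points that is strictly
  increasing in every coordinate, then $X_z$ contains a continuous curve, definable in $\Rae$
  and parametrized by an open interval, that is strictly increasing in every coordinate.
\end{lemma}
\begin{proof}
  Introduce a further parameter $e\in\RR^n$. Apply Lemma~\ref{lem:interpolate} to
  $\1\{x\in X_z\}$ and to the positive and negative parts of each $x_i-e_i$, obtaining a
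  constant $K$ and a partition into $C$ classes. By definable choice in $\Rae$, select
  $y(t)=y(z,e,x,x',t)$ satisfying \eqref{eq:interpolate} whenever this is possible. There is
  $M$, independent of $(z,e,x,x')$, such that $(0,1)$ has an open subinterval of length
  greater than $1/M$ on which each coordinate of $y$ is continuous and either constant or
  strictly monotone. Fix $H>K^{2M}$.

  Now take a long strictly increasing sequence $(x^j)$ in $X_z$. Colour each triple $j<k<l$ by
  the set of coordinates $i$ with $x^l_i-x^k_i\geq x^k_i-x^j_i$. By Ramsey's theorem we can
  pass to a long subsequence $x^0,\ldots,x^r$ whose triples all have the same colour. If $i$
  belongs to this colour, put $e_i=x_i^0$. Then $x^k_i-e_i$ at least doubles at each step.
  Otherwise put $e_i=x_i^r$, and then $e_i-x_i^k$ at least halves at each step. Discard $x^0$
  and $x^r$, and thin the sequence so that these quantities change by a factor of at least $H$
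  at each step. If $L$ is large enough, more than $C$ points remain. Two of them, $x$ before
  $x'$, lie in the same class for the parameters $(z,e)$.

  The associated curve $y$ lies in $X_z$. Choose $t<t'$ in its subinterval with $t'-t=1/M$.
  For a coordinate of the first kind, \eqref{eq:interpolate} gives
  \[
    y_i(t')-e_i\geq K^{-2}H^{1/M}(y_i(t)-e_i)>y_i(t)-e_i>0.
  \]
  For one of the second kind, it gives $0<e_i-y_i(t')<e_i-y_i(t)$ in the same way. Thus
  $y_i(t)<y_i(t')$ for every $i$, and every coordinate is strictly increasing on the
  subinterval.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stabilize}]
  Let $\Uu$ be the set of up-sets of $\Sigma$, and give a law $\nu$ the coordinates
  $(\nu(U))_{U\in\Uu}$. These determine $\nu$ linearly, and $\preceq$ becomes the
  coordinatewise order. By Lemmas~\ref{lem:basic} and~\ref{lem:definable}, the tower induces a
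  map $R_\lambda$ on the interpretable fixed points of $(\chi_\lambda,B)$, definable in $\Ran$
  jointly with $\lambda$, and $\nu\preceq R_\lambda\nu$. A \emph{run of length $n$} is a
  sequence $\nu,R_\lambda\nu,\ldots,R_\lambda^n\nu$ of distinct laws, for some $\lambda$. By
  Lemma~\ref{lem:basic}(a), it suffices to bound the lengths of runs. Suppose they are
  unbounded.

  For $J\subseteq\Uu$, a $J$-run is a run along which all coordinates outside $J$ are
  constant. Choose a minimal $J$ for which there are arbitrarily long $J$-runs. It is
  nonempty. By minimality, there is $m$ such that every coordinate in $J$ strictly increases
  over the course of every $J$-run of length $m$.

  Put $k=|\Sigma|$. For $\lambda\in\Lambda$ and $c\in\RR^{\Uu\setminus J}$, consider the tuples
  $(\nu^0,\ldots,\nu^k)$ of interpretable fixed points, all with coordinates $c$ outside $J$,
  such that
  \[
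    \nu^{j+1}=R_\lambda^m\nu^j\quad\text{and}\quad\nu^j(U)<\nu^{j+1}(U)
    \qquad\text{for $j<k$ and $U\in J$.}
  \]
  Let $X_{\lambda,c}\subseteq(\RR^J)^{k+1}$ be the set of their $J$-coordinates. This is a
  family definable in $\Ran$. Take every $m$th term of a long $J$-run, and form the successive
  windows of $k+1$ terms. They make a long sequence in some $X_{\lambda,c}$ that is strictly
  increasing in every coordinate. So Lemma~\ref{lem:curve} gives one value of $\lambda$ and a
  continuous definable curve $(\nu^0_t,\ldots,\nu^k_t)_{t\in I}$ of such tuples, strictly
  increasing in all $J$-coordinates.

  Let $\sigma^j_t$ be the interpretation with law $\nu^j_t$. Each $\sigma^j$ is an increasing
  path, and $\sigma_t^{j+1}=R^m\sigma_t^j$. By continuity we can shrink $I$ so that
  $\nu^j_s\preceq\nu^{j+1}_t$ for all $s,t\in I$. By Lemma~\ref{lem:basic}(d), almost surely
  \begin{align}\label{eq:separated}
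    \sigma^j_{t+}\leq\sigma^{j+1}_{t-}\qquad\text{for all $t\in I$ and $j<k$.}
  \end{align}
  Apply Proposition~\ref{prop:jumps} in turn to the finitely many steps leading from
  $\sigma^j$ to $\sigma^{j+1}$, for each $j$, shrinking $I$ each time. An output map creates
  no jumps. So on the final interval, almost surely
  \[
    \Jj(\sigma^k)\subseteq\Jj(\sigma^{k-1})\subseteq\cdots\subseteq\Jj(\sigma^0).
  \]

  Since $\nu^k_t$ is not constant on this interval, with positive probability there is a time
  $t\in\Jj(\sigma^k)$. By Lemma~\ref{lem:ray}, each $\sigma^j$ then jumps at time $t$ along an
  infinite descending path. The same lemma, applied to the increasing path
  $(\sigma^0,\ldots,\sigma^k)$ of the product automaton, shows that these descending paths all
  lie on one ray. So there is a vertex $v$ at which every $\sigma^j$ jumps at time $t$. By
  \eqref{eq:separated},
  \[
    \sigma^0_{t-}(v)<\sigma^0_{t+}(v)\leq\sigma^1_{t-}(v)<\sigma^1_{t+}(v)\leq\cdots
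      \leq\sigma^k_{t-}(v)<\sigma^k_{t+}(v).
  \]
  This exhibits more than $|\Sigma|$ distinct colours, a contradiction.
\end{proof}

\section{Proofs of main theorems}\label{sec:main}

\subsection{From logic to games}

We first check that towers stay within weak MSO. This is a standard observation.

\begin{lemma}\label{lem:weak}
  For a tower of counting rules with trivial input, the event that the output at the root
  takes a given value is defined by a weak MSO sentence. For bounded degrees the same holds
  for every tower, in the ordered language. The sentence is computable from the tower.
\end{lemma}
\begin{proof}
  A position belongs to $\lfp\Phi$ if and only if it belongs to a finite set $Y$ with
  $Y\subseteq\Phi(Y)$. Indeed, such a set lies in $\lfp\Phi$, by induction from its deepest
  positions upward. Conversely, if $(v,q)\in\Phi^n(\varnothing)$, take
  $Y(w)=\Phi^{n-j}(\varnothing)(w)$ when $w$ lies $j<n$ levels below $v$, and
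  $Y(w)=\varnothing$ otherwise.

  The set $Y$ is a tuple of finite sets of vertices, and the condition $Y\subseteq\Phi(Y)$ is
  first-order in $Y$ and the input. The complement of $\gfp\Phi$ is the least fixed point of
  the dual operator $\Phi^*(Y)=\Phi(Y^c)^c$, which is counting if $\Phi$ is. So by induction
  each colour class produced by the tower is defined by a weak formula.
\end{proof}

A \emph{parity rule with $d$ priorities} is a rule together with a map from $Q$ into a set of
$d$ consecutive integers, the \emph{priorities}. The position $(v,q)$ has the priority of $q$.
On a coloured tree this defines a game between Eve and Adam. From $(v,q)$, Eve offers a set
$Y$ of positions at children of $v$ such that $(v,q)\in\Phi(Y)$, and Adam chooses the next
position from $Y$. A player who cannot move loses. Eve wins an infinite play if the largest
priority seen infinitely often is even. Let $W=W(\Phi)$ be the set of positions from which Eve
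has a winning strategy. We use three classical facts.
\begin{enumerate}[(G1)]
  \item Adam has a winning strategy from every position outside $W$, and $W=\Phi(W)$
    \cite{Zie}. If $d=1$, then $W$ is $\lfp\Phi$ or $\gfp\Phi$ according as the priority is
    odd or even.
  \item The complement of $W(\Phi)$ is $W(\Phi^*)$, where all priorities are raised by one
    \cite{MuS,CFVZ}.
  \item From an MSO sentence $\varphi$ one can compute a counting parity rule with trivial
    input, and an index $q_0$, such that a tree satisfies $\varphi$ if and only if
    $(o,q_0)\in W$. For bounded degrees and the ordered language the same holds without the
    word ``counting.''
\end{enumerate}
The ordered case of (G3) is Rabin's theorem \cite{Rab69} in its parity form \cite{Zie}. The
unordered case is due to Walukiewicz \cite{Wal}; see also \cite{CFVZ}. His transitions are
positive first-order sentences about the set of children, using unary predicates and equality,
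and such sentences give counting rules.

The next two lemmas are deterministic. They are standard in substance, and we prove them in
the form we need.

\begin{lemma}\label{lem:modify}
  Let $\Phi$ and $\widetilde\Phi$ be operators of parity rules on the same tree, with the same
  positions and priorities, and let $W=W(\Phi)$. If
  $\Phi(Y\cap W)\subseteq\widetilde\Phi(Y)\subseteq\Phi(Y\cup W)$ for all $Y$, then
  $W(\widetilde\Phi)=W$.
\end{lemma}
\begin{proof}
  A winning strategy of Eve for $\Phi$ offers only subsets of $W$, so it is also legal and
  winning for $\widetilde\Phi$. From a position outside $W$, let Adam answer an offer $Y$ as
  his winning strategy for $\Phi$ answers the union of $Y$ with the positions of $W$ at the
  children. That strategy never moves into $W$, so his answer lies in $Y$.
\end{proof}

Suppose that $d\geq2$ and that the top priority is odd. Let $P$ be the set of positions of top
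priority. For a set $X$ of positions, define
\[
  \Phi_X(Y)=(\Phi(Y)\setminus P)\cup X,\qquad X^\sharp=W(\Phi_X),\qquad
  RX=\lfp\bigl(Y\mapsto X^\sharp\cup\Phi(Y)\bigr).
\]
In the game for $\Phi_X$, Eve wins at once on $X$ by offering $\varnothing$, and she is stuck
on $P\setminus X$. So the priority of $P$ is irrelevant and may be lowered. Thus $\Phi_X$
comes from a parity rule with $d-1$ priorities and input $(x,X)$. This rule is positive, or
counting, if the original one is. The map $R$ is one round of the McNaughton--Zielonka
algorithm.

\begin{lemma}\label{lem:round}
  Suppose that $X=\Phi(X)$. Then $X\subseteq X^\sharp\subseteq RX$ and $RX=\Phi(RX)$. If
  $X\subseteq W$, then $RX\subseteq W$. If $RX=X$, then $W\subseteq X$.
\end{lemma}
\begin{proof}
  We have $X\subseteq\Phi_X(X^\sharp)=X^\sharp\subseteq RX$. Hence
  $X^\sharp\subseteq\Phi(X^\sharp)\cup\Phi(X)\subseteq\Phi(RX)$, and so
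  $RX=X^\sharp\cup\Phi(RX)=\Phi(RX)$.

  If $X\subseteq W$, then Eve wins from $X^\sharp$ by playing as for $\Phi_X$ until the play
  reaches $X$, and then switching to a winning strategy for $\Phi$. So
  $X^\sharp\cup\Phi(W)=W$, which gives $RX\subseteq W$.

  If $RX=X$, then $X^\sharp=X$, and Adam wins from outside $X$ as follows. Away from $P$ he
  follows a winning strategy for $\Phi_X$, which never enters $X$. At a position of
  $P\setminus X$, no legal offer is contained in $X$, because $X=\Phi(X)$. He picks a position
  outside $X$ and starts afresh. An infinite play either visits $P$ infinitely often or
  eventually follows one winning strategy for $\Phi_X$. He wins in both cases.
\end{proof}

\subsection{Analytic families}

\begin{prop}\label{prop:analytic}
  Let $(\chi_\lambda)$ be an analytic family on any countable set of gates, $B$ a monotone
  automaton on $\Sigma$, and $F$ a positive parity rule with input set $\Sigma$ and $d$
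  priorities. Let the input $\sigma$ range over the interpretations of $(\chi_\lambda,B)$ for
  all $\lambda$.
  \begin{enumerate}[(a)]
    \item There is one positive tower whose output on every $\sigma$ is almost surely $W$.
    \item If $d\geq2$ and the top priority is odd, there is $N$ such that
      $R^n(\lfp\Phi)=W$ almost surely, for all $n\geq N$ and every $\sigma$.
  \end{enumerate}
\end{prop}
\begin{proof}
  We use induction on $d$, for all $B$ and $F$ at once. The case $d=1$ is (G1).

  Let $d\geq2$, with top priority odd. The interpretations of the monotone automaton
  $B\ltimes F$ are pairs $(\sigma,X)$ with $X=\Phi(X)$. Apply the inductive hypothesis to this
  automaton and the rule of $\Phi_X$. It gives one positive tower that computes $X^\sharp$
  from every such pair. One more step computes $RX$. By Lemma~\ref{lem:round}, the resulting
  tower $(\sigma,X)\mapsto(\sigma,RX)$ satisfies the hypotheses of
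  Proposition~\ref{prop:stabilize}. Let $N$ be the resulting bound. Since
  $\lfp\Phi\subseteq W$, the set $R^N(\lfp\Phi)$ is contained in $W$. It is almost surely
  fixed by $R$, so it equals $W$. This proves (b). For (a), follow the step that computes
  $\lfp\Phi$ by $N$ copies of the tower.

  If the top priority is even, reverse the order on $\Sigma$. Then $B$ is still monotone, and
  the rule of $\Phi^*$ is positive with odd top priority. By (G2) and the case just treated,
  some positive tower computes $W^c$. Replace each set of positions in this tower, and its
  output, by the complement. This dualizes each rule and exchanges least and greatest fixed
  points. The new tower computes $W$ and is positive for the original order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
  The sentences exist by (G3), Proposition~\ref{prop:analytic} with trivial input, and
  Lemma~\ref{lem:weak}. For (b) we use the family of all distributions on
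  $\Gamma\times\{0,\ldots,\Delta\}$. The only part of the construction that is not explicit is
  the bound $N$ in each use of Proposition~\ref{prop:stabilize}. For a given $N$, the
  statement that $R_\lambda^{N+1}\nu=R_\lambda^N\nu$ for all $\lambda$ and all interpretable
  $\nu$ is a computable sentence about the ordered field of reals, by
  Lemma~\ref{lem:definable}. It is decidable by Tarski's theorem, so we can test
  $N=0,1,2,\ldots$ until it holds.
\end{proof}

\subsection{Arbitrary child distributions}

By (G3) and Lemma~\ref{lem:weak}, Theorem~\ref{thm:main} is the case of trivial input in the
following proposition.

\begin{prop}\label{prop:general}
  Let $\chi$ be any child distribution on labelled trees, $\sigma$ an interpretation of an
  automaton $B$ on $\Sigma$, and $F$ a counting parity rule with input $\sigma$. Then $W$ is
  almost surely the output on $\sigma$ of a tower of counting rules.
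\end{prop}
\begin{proof}
  We use induction on the number $d$ of priorities. By (G1) and (G2) we may assume that
  $d\geq2$ and that the top priority is odd. Order $\Sigma\times2^Q$ by equality in the first
  coordinate and inclusion in the second.

  \smallskip\noindent\emph{Step 1: removing conditions that always hold.}
  Fix the label of $v$, the value $\sigma(v)$, and $q\in Q$. The condition $q\in\Phi(Y)(v)$ is
  then a finite disjunction of \emph{clauses} of the following form, where
  $U_1,\ldots,U_j,U$ are up-sets of $\Sigma\times2^Q$:
  \begin{quote}
    $v$ has distinct children $w_1,\ldots,w_j$ with $(\sigma,Y)(w_i)\in U_i$, and every other
    child $w$ has $(\sigma,Y)(w)\in U$.
  \end{quote}
  To see this, make one clause for each vector of truncated counts that satisfies the
  condition. List the up-set generated by each colour as many times as its truncated count,
  and let $U$ be generated by the colours whose count reaches the truncation level. Children
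  with this vector of counts satisfy the clause. Conversely, the colours of children
  satisfying the clause can be lowered to give this vector, so the clause implies the
  condition.

  Whenever $(\sigma,W)(o)\in U$ holds outside a null set, replace the last set $U$ of the
  clause by all of $\Sigma\times2^Q$. The new rule is counting, and almost surely its operator
  satisfies $\Phi(Y)\subseteq\widetilde\Phi(Y)\subseteq\Phi(Y\cup W)$ for all $Y$. By
  Lemma~\ref{lem:modify}, $W$ is almost surely unchanged. From now on, $F$ and $\Phi$ denote
  the new rule and operator.

  \smallskip\noindent\emph{Step 2: vertices of large degree are decided early.}
  Let $X^n=R^n(\lfp\Phi)$. By the inductive hypothesis and Lemma~\ref{lem:round}, each
  $(\sigma,X^n)$ is almost surely the output of a tower of counting rules and is an
  interpretation of $B\ltimes F$. Also $X^n\subseteq X^{n+1}\subseteq W$. It suffices to find
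  $n$ with $X^{n+1}=X^n$ almost surely, since then $X^n=W$.

  Let $Z'=\bigcup_nX^n$. It is a fixed point of $\Phi$, because degrees are finite. Choose
  $n_0$ so large that each of the sets $U_i$ that contains $(\sigma,Z')(o)$ with positive
  probability also contains $(\sigma,X^{n_0})(o)$ with positive probability. Put $Z=X^{n_0}$.
  We claim that there are $C,c>0$ with
  \begin{align}\label{eq:tail}
    \P[Z(o)\neq Z'(o),\ \ell(g_o)=\ell]\leq Ce^{-c\ell}\qquad\text{for all $\ell$.}
  \end{align}
  Let $k$ be the largest value of $j$ in any clause. Consider these conditions on the children
  of the root.
  \begin{enumerate}[(i)]
    \item Each $U_i$ either contains $(\sigma,Z)(w)$ for at least $k$ children $w$, or
      contains $(\sigma,Z')(w)$ for no child.
    \item Each last set $U\neq\Sigma\times2^Q$ fails to contain $(\sigma,Z')(w)$ for more than
      $k$ children.
  \end{enumerate}
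  By Step~1 and $Z'\subseteq W$, a given child has $(\sigma,Z')(w)\notin U$ with positive
  probability in (ii). The children are independent, so with our choice of $n_0$ both
  conditions hold except with probability at most $Ce^{-c\ell}$. When they hold, a clause is
  false for both $Z$ and $Z'$ if its last set is proper or if one of its sets $U_i$ falls
  under the second alternative of (i). Every other clause is true for both. Hence
  $Z(o)=\Phi(Z)(o)=\Phi(Z')(o)=Z'(o)$, which proves \eqref{eq:tail}.

  \smallskip\noindent\emph{Step 3: freezing the decided vertices.}
  Let $\gamma=(\sigma,Z,Z')$, an interpretation of an automaton on
  $\Sigma\times2^Q\times2^Q$. Let $\widehat F$ be the parity rule with input $\gamma$, the
  priorities of $F$, and operator
  \[
    \widehat\Phi(Y)=\Phi\bigl((Y\cup Z)\cap Z'\bigr).
  \]
  We have $Z\subseteq\widehat\Phi(Y)\subseteq Z'$ for all $Y$. So at a vertex with
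  $Z(v)=Z'(v)$, the value $\widehat\Phi(Y)(v)$ is $Z(v)$ whatever $Y$ is. Let $\widehat R$ be
  the round for $\widehat\Phi$. We claim that
  \begin{align}\label{eq:same}
    \widehat R^n(\lfp\widehat\Phi)=X^{n_0+n}\qquad\text{for all $n\geq0$.}
  \end{align}
  For $n=0$ this follows from $\widehat\Phi(\varnothing)=\widehat\Phi(Z)=Z$. For the inductive
  step, let $X=X^{n_0+n}$. Then $Z\subseteq X^\sharp\subseteq RX\subseteq Z'$, and hence
  \[
    Y\cap X^\sharp\subseteq(Y\cup Z)\cap Z'\subseteq Y\cup X^\sharp.
  \]
  Since $\widehat\Phi_X(Y)=\Phi_X((Y\cup Z)\cap Z')$, Lemma~\ref{lem:modify} gives
  $W(\widehat\Phi_X)=X^\sharp$. The iterations defining $\widehat RX$ and $RX$ both reach
  $X^\sharp$ in one step and then stay between $Z$ and $Z'$, where $\widehat\Phi=\Phi$. So
  $\widehat RX=RX$, proving \eqref{eq:same}.

  \smallskip\noindent\emph{Step 4: recoding the undecided part.}
  Let $S$ be the support of $\gamma(o)$, and let $S'$ consist of those $(a,A,A')\in S$ with
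  $A\neq A'$. The value $\gamma(v)$ is determined by $g_v$ and the values at the children. So
  given these data, the subtrees at the children are independent Galton--Watson trees
  conditioned on their values of $\gamma$. In other words, $(T,\gamma)$ is a multitype
  Galton--Watson tree.

  We encode it by a tree with independent gates. Independently for each $s\in S'$, sample a
  pair $(g_s,w_s)$ from the conditional law, given $\gamma(o)=s$, of the gate at the root and
  the list of values of $\gamma$ at its children. Let the new gate be
  $g^\circ=(g_s,w_s)_{s\in S'}$, with arity $\max_s\ell(g_s)$, or $0$ if $S'$ is empty. Call
  its law $\chi^\circ$. By \eqref{eq:tail}, this arity has an exponential moment.

  Define a parity rule $F^\circ$ with trivial input and index set $S\times Q$, where $(s,q)$
  has the priority of $q$. Writing $Y^s=\{q\colon(s,q)\in Y\}$ for $Y\subseteq S\times Q$, set
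  \[
    F^\circ_{g^\circ}(Y_1,Y_2,\ldots)^s=
    \begin{cases}
      \widehat F_{g_s}\bigl(s;\,(w_s(i),Y_i^{w_s(i)})_{i\leq\ell(g_s)}\bigr)
        &\text{if $s\in S'$,}\\
      A&\text{if $s=(a,A,A)\notin S'$.}
    \end{cases}
  \]
  In a tree with law $\GW{\chi^\circ}$, give the root a type $s\in S$. Whenever a vertex has a
  type $r\in S'$, give its first $\ell(g_r)$ children the types listed in $w_r$, read from its
  own gate. The typed vertices form a copy of $(T,\gamma)$ conditioned on $\gamma(o)=s$ and
  cut off at the vertices whose type is not in $S'$. The positions $(v,(r,q))$ with $r$ the
  type of $v$ consult only one another, and on them the operator of $F^\circ$ acts as
  $\widehat\Phi$. The cutting has no effect, because $\widehat\Phi$ is constant at the vertices
  where we cut.

  Least fixed points and winning sets on a collection of positions that consult only one
  another are determined by the operator on that collection. So given $\gamma(o)=s$, the
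  sequence $\bigl(\widehat R^n(\lfp\widehat\Phi)(o)\bigr)_{n\geq0}$ has the law of the
  $s$-component of the corresponding sequence for $F^\circ$. By
  Proposition~\ref{prop:analytic}(b) for the single distribution $\chi^\circ$, that sequence
  is almost surely constant from some deterministic index $N$ onward. By \eqref{eq:same}, the
  sets $X^{n_0+N}$ and $X^{n_0+N+1}$ almost surely agree at the root, and hence at every
  vertex.
\end{proof}

\subsection{Phase transitions}

\begin{proof}[Proof of Theorem~\ref{thm:transitions}]
  For an analytic family, (G3) and Proposition~\ref{prop:analytic} give one tower that
  computes $\varphi$ for all $\lambda$. By Lemma~\ref{lem:definable}, $P$ is definable in
  $\Ran$. A bounded function of one variable definable in $\Ran$ is analytic outside a finite
  set and has convergent one-sided Puiseux expansions \cite{vdD86}. This proves (a).

  For (b) the parameter set is not compact, so we define the law of $W$ directly. We claim
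  that for every counting automaton $B$ and counting parity rule $F$, the law of $(\sigma,W)$
  at the root is definable in $\Rae$ as a function of $\lambda\in(0,\infty)$ and the law of
  the interpretation $\sigma$. By Proposition~\ref{prop:general} and (G1), the pair
  $(\sigma,W)$ is an interpretation of $B\ltimes F$.

  We use induction on $d$. The case $d=1$ is Lemma~\ref{lem:definable}(c), and by (G2) we may
  assume that the top priority is odd. For interpretations $(\sigma,X)$ of $B\ltimes F$, the
  inductive hypothesis shows that the law of $(\sigma,X,X^\sharp)$ is a definable function of
  $\lambda$ and the law of $(\sigma,X)$. By Lemma~\ref{lem:definable}(c), so is the law of
  $(\sigma,RX)$. By Lemma~\ref{lem:round}, $W$ is the least set with $X=\Phi(X)=RX$. So the
  law of $(\sigma,W)$ is the $\preceq$-least interpretable fixed point of $B\ltimes F$ that
  has the given first marginal and is fixed by this definable map. This proves the claim.
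  With (G3), it shows that $P$ is definable in $\Rae$ on $(0,\infty)$, and hence analytic
  outside a finite set.
\end{proof}

\section{Conclusions and remaining questions}

On a Galton--Watson tree, every MSO event is reached by repeating finitely many times the
construction that gives survival, or its dual. Our proof does not say how many repetitions are
needed. The algorithm of Theorem~\ref{thm:uniform}(b) finds this number by search, and it would
be useful to bound it in terms of the size of the parity rule. We also do not know whether the
number of steps in a tower can be bounded independently of the sentence, if the index sets may
grow. A positive answer would make the hierarchy inside weak MSO collapse almost surely too.

Theorem~\ref{thm:main} covers every child distribution, but the weak sentence may depend on the
distribution. We do not know whether one weak sentence can serve for all of them when degrees
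are unbounded, or even for all Poisson distributions. For the Poisson case it would suffice to
extend Lemma~\ref{lem:curve} to families definable with the exponential function.

Finally, our results start from a sentence and not from a fixed point. Example~\ref{ex:andor}
has uncountably many interpretations, so most of them are not defined by any sentence. By
Theorem~\ref{thm:main}, those definable in MSO are exactly those computed by towers of counting
rules. It would be interesting to recognize them from the map $\Psi$, and to know whether a
given automaton and child distribution can have infinitely many.

\end{document}
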